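\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Sym{{\rm Sym}}   \def\Alt{{\rm Alt}}   \def\End{{\rm End}}
\def\GL{{\rm GL}}     \def\SL{{\rm SL}}     \def\SU{{\rm SU}}
\def\PGL{{\rm PGL}}   \def\PSL{{\rm PSL}}   \def\PSU{{\rm PSU}}
\def\AGL{{\rm AGL}}   \def\Sp{{\rm Sp}}     \def\GO{{\rm GO}}
\def\PGammaL{{\rm P\Gamma L}}
\def\F{{\mathbb F}}   \def\Z{{\mathbb Z}}   \def\cA{{\mathcal A}}

\title{Sharp bounds relating the order and the minimal number of generators
of a finite irreducible linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an irreducible subgroup $G$ of $\GL(n,q)$ either contains
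$\SL(n,q)$ or satisfies $d(G)\log|G|<\frac32n^2\log q$, and that the constant
$\frac32$ cannot be lowered. Consequently $|G|^{d(G)}\le|\GL(n,q)|^2$ for every
irreducible $G$. This confirms the prediction of Holt and Tracey that the best
constant $D$ in their bound $d(G)\log|G|\le Dn^2\log q$ is $2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, groups are finite, $\log$ means $\log_2$, and $d(G)$ is the least
number of elements that generate $G$.

An automorphism of $G$ is determined by the images of $d(G)$ generators, so
$|G|^{d(G)}$ controls the cost of finding all automorphisms by exhaustive search.
Tracey \cite{Tracey18} showed that its logarithm is $O(n^2/\sqrt{\log n})$ for
transitive groups of degree $n$. For irreducible subgroups of $\GL(n,q)$, Holt
and Tracey \cite[Theorem 1.1]{HT} proved that
\[ d(G)\log|G|\le Dn^2\log q \]
with $D\simeq4.39$. They obtained $D=2$ for weakly quasiprimitive groups, and
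suggested that $2$ is the correct value in general. We know of no later
improvement of their bound. Here we show that the correct value is $2$, and that
only groups containing $\SL(n,q)$ come close to it.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $q$ be a prime power.
\begin{enumerate}[\upshape 1.]
\item If $G\le\GL(n,q)$ is irreducible and does not contain $\SL(n,q)$, then
\[ d(G)\log|G|<\tfrac32\,n^2\log q. \]
\item Every irreducible $G\le\GL(n,q)$ satisfies $|G|^{d(G)}\le|\GL(n,q)|^2$,
with equality only for $G=\GL(n,q)$. In particular $d(G)\log|G|<2n^2\log q$.
\item If $n$ is even and $q\equiv1\pmod 4$, then some irreducible
$G\le\GL(n,q)$ not containing $\SL(n,q)$ has
$d(G)\log|G|>\frac32n^2\log q-3$.
\end{enumerate}
\end{theorem}

Part 1 is proved for primitive groups in Section~\ref{sec:primitive} and for
imprimitive groups in Section~\ref{sec:general}. As in \cite{HT}, an imprimitive
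group is placed in a wreath product $H\wr T$. The kernel of its action on blocks
is then analysed one coordinate at a time, an approach that goes back to
\cite{BKR,LMM,Tracey18}. The new point is that we bound the order and the number
of generators together. Following the cycles of a single element of $T$, we find
that the kernel can need many generators only if it has large index in the base
group.

To exploit this we need an element of $T$ with few cycles whenever $|T|$ is
large. Theorem~\ref{thm:perm} in Section~\ref{sec:cycles} provides one, and may
be useful elsewhere. The numerical estimates are postponed to
Section~\ref{sec:constants}, where Parts 2 and 3 are also proved.

The classification of finite simple groups enters through the results that we
quote, including the published lists of representations of degree at most $9$.
The proof needs no further machine computation.

\section{The primitive case}\label{sec:primitive}

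We first collect some known facts about generation. A linear group is
\emph{weakly quasiprimitive} if each of its characteristic subgroups acts
homogeneously. We write $d_G(M)$ for the least number of elements whose
$G$-conjugates generate $M$.

\begin{lemma}\label{lem:known}
\begin{enumerate}[\upshape(i)]
\item {\upshape(Neumann; see \cite{CST})} If $T\le\Sym(t)$, then $d(T)\le t/2$
unless $t=3$ and $T=\Sym(3)$.
\item {\upshape\cite{Luc95}} If $A$ is a minimal normal subgroup of $G$, then
$d(G)\le\max\{2,d(G/A)+1\}$.
\item {\upshape\cite{DVL95}} Almost simple groups are $3$-generated.
\item {\upshape\cite[Theorem 1.2]{HRD}} A subnormal subgroup of a weakly
quasiprimitive subgroup of $\GL(f,Q)$ is generated modulo scalars by
$\lfloor2\log f\rfloor$ elements.
\item {\upshape\cite{DVL98}} Suppose that $d=d(G)\ge3$ and that every proper
quotient of $G$ needs fewer than $d$ generators. Then
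\[ G\cong\Gamma_k:=\{(x_1,\dots,x_k)\in\Gamma^k:x_1A=\dots=x_kA\} \]
for some $k$, where $\Gamma$ has a unique minimal normal subgroup $A$, which is
nonabelian or complemented.

If $A\ne\Gamma$ is abelian, then $d=1+\lceil(k+r')/r\rceil$. Here $r$ and $r'$
are the dimensions of $A$ and $H^1(\Gamma/A,A)$ over $\End_\Gamma(A)$, and $r'<r$
by {\upshape\cite{AG}}. If $A$ is nonabelian, then $k>|A|^{d-13/5}$ by
{\upshape\cite[Section 3]{LT}}, and so $d\le k$.
\end{enumerate}
\end{lemma}

For a group $N$, let $\kappa(N)$ be the largest number of factors of any one
order in a chief series of $N$. Define $\mu(N)$ in the same way, counting only
non-central factors. Let $\delta(N)$ be the maximum of $d(L)$ over $L\unlhd N$.

\begin{lemma}\label{lem:crown}
Let $K\unlhd G$, and suppose that $d(G)>\max\{2,d(G/K')\}$. Then there are normal
subgroups $M_0<M\le K$ of $G$ such that:
\begin{enumerate}[\upshape(i)]
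\item $M/M_0$ is a direct product of $k$ minimal normal subgroups of $G/M_0$, and
$d(G)\le\max\{1,d(G/K)\}+k$;
\item the chief factors of $K$ in $M/M_0$ are non-central and have equal orders;
\item if $M/M_0$ is abelian, then $d(G)\le d_G(M/M_0)+2$, and
$d(G)\le d_G(M/M_0)+1$ when $K$ is soluble.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to a smallest quotient that needs $d(G)$ generators, we may assume that
$G=\Gamma_j$ as in Lemma~\ref{lem:known}(v). By hypothesis $K$ is nonabelian. Put
$M_0=1$ and $M=K\cap A^j$.

If $K\le A^j$, then $A$ is nonabelian, (ii) is clear, and (i) follows from
Lemma~\ref{lem:known}(ii). Otherwise $K$ acts nontrivially on each coordinate
subgroup $A$, so $M=A^j$ and $k=j$. Then $K$ is the preimage of a nontrivial
normal subgroup of $\Gamma/A$, and (ii) follows from Clifford's theorem or its
analogue for nonabelian $A$. Lemma~\ref{lem:known}(v) gives $d(G)\le k+1$, which
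proves (i).

For (iii), note that $d_G(A^k)=\lceil k/r\rceil$. If $K$ is soluble, then
$\Gamma/A$ has a nontrivial abelian normal subgroup. This has order prime to
$|A|$ and no fixed points on $A$, so $r'=0$.
\end{proof}

Since $k\le\mu(K)$, we obtain the following.

\begin{corollary}\label{cor:crown}
\begin{enumerate}[\upshape(i)]
\item $d(N)\le\max\{2,\,d(N/N'),\,\mu(N)+1\}$ for every group $N$.
\item If $K\unlhd G$, $K'$ is quasisimple and $K/K'$ is cyclic, then
$d(G)\le\max\{1,d(G/K)\}+1$.
\end{enumerate}
\end{corollary}

We now recall the structure of a primitive group $H\le\GL(s,q)=\GL(V)$. This is
well known (compare \cite{Aschbacher,HRD,HT}), and we arrange it in a convenient
form. Every subalgebra $\cA$ of $\End(V)$ that contains the scalars and is
normalised by $H$ is simple. Indeed, $V\,{\rm rad}(\cA)$ is a proper submodule,
and the primitive central idempotents of $\cA$ give a decomposition of $V$ that
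is permuted by $H$.

Let $F$ be maximal among the subalgebras that are fields and are normalised by
$H$, and put
\begin{equation}\label{eq:field}
|F|=Q=q^e,\qquad m=s/e,\qquad H_0=C_H(F)\le\GL(m,Q).
\end{equation}
Then $H/H_0$ is cyclic of order dividing $e$. Also $(m,Q)\ne(2,2)$, since
$\GL(2,2)$ normalises $\F_4$.

Suppose that $m\ge2$. By maximality, every $H$-invariant $F$-subalgebra of
$\End_F(V)$ has centre $F$. Taking centralisers repeatedly, we get
\[ \End_F(V)=\cA_1\otimes\dots\otimes\cA_u,\qquad\cA_i\cong M_{f_i}(F),\qquad
2\le f_1\le\dots\le f_u, \]
where each $\cA_i$ is minimal among the $H$-invariant algebras properly
containing $F$.

Let $N\unlhd H$ with $N\le H_0$, and put $Z=N\cap F^\times$. Let
$X_i\le\PGL(f_i,Q)$ be the group induced by $N$ on $\cA_i$, and let $\hat X_i$ be
its full preimage in $\cA_i^\times=\GL(f_i,Q)$. Then $N/Z$ is a subdirect subgroup
of $X_1\times\dots\times X_u$. We call a subgroup of $\PGL(f,Q)$ absolutely
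irreducible if its preimage in $\GL(f,Q)$ is.

\begin{lemma}\label{lem:structure}
Let $X=X_i$ and $f=f_i$. Then $\delta(X)\le2\log f$, and either $X=1$ or one of
the following holds.
\begin{enumerate}[\upshape(I)]
\item $f=r^k$ for a prime $r$ dividing $Q-1$, and $X=r^{2k}.R$, where
$R\le\Sp(2k,r)$ and $O_r(R)=1$. If $R\ne1$, then $R$ has no trivial composition
factor on $r^{2k}$. If $Q=3$, then $R\le\GO^\pm(2k,2)$.
\item $f=f_0^k$ with $k\ge2$, and $S^k\le X\le Y\wr\Sym(k)$, where
$Y\le\PGL(f_0,Q)$ is almost simple with absolutely irreducible socle $S$.
\item $X$ is almost simple with absolutely irreducible socle $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\hat X$ is normalised by $H$. So each of its characteristic subgroups
spans a simple $F$-algebra, and $\hat X$ is weakly quasiprimitive. Thus
Lemma~\ref{lem:known}(iv) applies.

Let $M$ be a minimal nontrivial $H$-invariant subgroup of $X$. Its preimage
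$\hat M$ spans $\cA_i$, by minimality of $\cA_i$. If $M$ is an elementary abelian
$r$-group, then commutation in $\hat M$ gives a nondegenerate alternating form on
$M$. It follows that $|M|=f^2$, that $r$ divides $Q-1$, and that $M$ is
self-centralising. When $Q=3$, squaring gives an invariant quadratic form. As $H$
is irreducible on $M$, Clifford's theorem completes (I).

Otherwise $M=S^k$ with $S$ nonabelian simple, and $M$ has trivial centraliser. The
$k$ components of $\hat M$ span commuting matrix algebras that are permuted
transitively by $H$. This gives (II) or (III).
\end{proof}

\begin{lemma}\label{lem:as}
Let $X\le\PGL(f,Q)$ be almost simple with absolutely irreducible socle $S$, and
let $\hat X$ be its preimage in $\GL(f,Q)$. Then one of the following holds.
\begin{enumerate}[\upshape(1)]
\item $\hat X\ge\SL(f,Q)$.
\item $f\ge4$, $Q\ge4$, $X/S$ is cyclic and $|\hat X|<Q^{(f^2+1)/2}$.
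\item $|X:S|\le3$ and $|\hat X|<2^{-3/4}Q^{3f^2/4}$.
\item $X=S$ and $|\hat X|<Q^{3f^2/4}$.
\item $f\ge4$, $X/S$ embeds in $D_8$, and $|\hat X|<2^{-3/4}Q^{f^2/2}$.
\item $f\ge7$ and $|X|<Q^{3f}$, with $|X:S|\le6$ if $f\le9$.
\end{enumerate}
Moreover $|X:S|\le f$ when $f\le3$.
\end{lemma}
\begin{proof}
Let $E=\hat X^{(\infty)}$, and let $Q_0$ be the order of the least field over
which $E$ can be written. Then $\hat X\le F^\times\GL(f,Q_0)$. We start with the
natural modules, for which the orders and normalisers are given in
\cite[Chapter 2]{KL}.

If $E=\SL(f,Q)$ we have (1). If $E=\SL(f,Q_0)$ with $Q_0<Q$, or
$E=\SU(f,Q_0^{1/2})$, then $Q\ge4$, $X/S$ is cyclic of order dividing $f$, and
$|X|<Q^{(f^2-1)/2}$. This gives (2) for $f\ge4$ and (3) for $f\le3$.

Next let $E$ be $\Sp(f,Q_0)'$ with $f\ge4$, or $\Omega(f,Q_0)$ with $f$ odd, or an
alternating group on its fully deleted permutation module with $f\ge8$. Then
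$|X:S|\le2$ and $|X|<Q^{f(f+1)/2}$, with $|X|<Q^3$ if $f=3$. So (3) holds. If
$E=\Omega^\pm(f,Q_0)$ with $f$ even, then $X/S$ embeds in $D_8$ and
$|\hat X|<2(Q-1)Q^{f(f-1)/2}$. Since $4(Q-1)\le Q^2$, this gives (5).

In all other cases $|X|<Q^{3f}$. This is Liebeck's theorem
\cite[Section 4]{Liebeck}, \cite[Theorem 5.2.4]{KL}, whose proof uses only the
representation of $E$ and not the maximality of $X$. (See \cite{BW} for a recent
refinement for maximal subgroups.) So (6) holds if $f\ge10$. For $f\le9$, the
representations and their stabilisers are listed in
\cite[Chapters 4 and 5]{BHR}. We need the following information from those lists.
\begin{itemize}
\item If $f=2$, then $X=\Alt(5)$ and $Q\ge9$. This gives (4).
\item If $f=3$, then $Q\ge4$ and $|X:S|\le2$. Either $|X|\le720$, or $X=\Alt(7)$
and $Q\ge25$. So $|X|<Q^5$, giving (3).
\item If $f=4$, then $|X:S|\le2$. Either $X=\Alt(7)$ and $Q=2$, giving (4), or
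$Q\ge3$ and $|X|\le\max\{40320,Q^5\}<Q^{10}$, giving (3).
\item If $f=5$ or $6$, then $|X:S|\le3$, giving (3), with one exception. This is
$X=\PSL(3,4).2^2$ with $f=6$ in characteristic $3$, which satisfies (5).
\item If $7\le f\le9$, then $|X:S|\le6$, giving (6).\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:three}
Let $X=X_i$, $f=f_i$ and $\eta=\log_Q|X|$. In case {\upshape(III)} we have
{\upshape($\alpha$)} or {\upshape($\beta$)} below, and otherwise we have
{\upshape($\gamma$)}.
\begin{enumerate}
\item[{\upshape($\alpha$)}] $\delta(\hat X)\le2$ and $\eta\le f^2-1$.
\item[{\upshape($\beta$)}] $\delta(\hat X)\le4$ and $\eta\le f^2/2$.
\item[{\upshape($\gamma$)}] $\delta(\hat X)\le2\log f+1$ and $\eta\le2f-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (III), a normal subgroup $L$ of $\hat X$ is scalar or contains
$E=\hat X^{(\infty)}$. Apply Corollary~\ref{cor:crown}(ii) to $L$, with
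$K=(L\cap F^\times)E$. This gives $\delta(\hat X)\le2$ if $X/S$ is cyclic, and
$\delta(\hat X)\le4$ in general by Lemma~\ref{lem:known}(iii). So cases (1)--(4)
of Lemma~\ref{lem:as} give ($\alpha$), and (5) and (6) give ($\beta$).

In case (II), $\eta\le k(f_0^2-1)+\log k!\le2f_0^k-1$. In case (I),
$|X|<r^{2k^2+3k}$ with $r<Q$, which suffices unless $r=2$ and $k\le3$. For
$k=1,2,3$ respectively, $|R|$ is then at most $6$, $120$, $51840$ if $Q=3$, and at
most $6$, $720$, $1451520$ if $Q\ge5$. These bounds also suffice.
\end{proof}

The next definition records what we shall need to know about $N$ when it appears
in the base group of a wreath product. For integers $a\ge1$ and $b\ge0$, say that
$N$ has \emph{type $(a,b)$} if one of the following holds.
\begin{enumerate}[(A)]
\item $N$ has a normal subgroup $N_1$ of index at most $2^b$ such that every
normal subgroup of $N$ lying in $N_1$ is $a$-generated.
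\item $a=1$, and $\kappa(N/Z)\le b$ for some cyclic central subgroup $Z$.
\item $(a,b)=(1,0)$, $\mu(N)\le1$, and $L/[L,N]$ is cyclic for all $L\unlhd N$.
Moreover, either $N$ is soluble or all of its abelian chief factors are central.
\end{enumerate}
For example, (C) holds if $N$ is cyclic, or is an extension of a quasisimple group
by a cyclic group and has no non-central normal subgroups other than those
containing $N'$. Put
\[ \Psi(a,b,h)=\max\Big\{\Big(a+\frac{b+1}2\Big)\Big(h+\frac34\Big),\
\Big(a+\frac23\Big)h\Big\}. \]

\begin{proposition}\label{prop:primitive}
With the notation \eqref{eq:field}, let $m\ge2$ and $B=\frac32m^2\log Q$. Let
$N\unlhd H$ with $N\le H_0$, and suppose that $N\not\ge\SL(m,Q)$ or
$(m,Q)=(2,3)$. Then there are $a$, $b$ and $h\ge\max\{4,b,\log|N|\}$ such that $N$
has type $(a,b)$ and
\[ \Psi(a,b,h)<B. \]
Unless $N=\GL(2,3)$, we can also arrange that $\max\{2,d(N)\}\,h<B$.
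\end{proposition}
\begin{proof}
Note that $B\ge6\log3>9.5$. Each of the following tests implies both conclusions.
In them, $h$ denotes any number with $h\ge\max\{4,\log|N|\}$.
\begin{enumerate}[(T1)]
\item $\delta(N)\le a$, where $a\ge2$, and $\Psi(a,0,h)<B$. The inequality holds
if $|N|\le Q^\nu$, $\nu\ge4$ and
$(a+\frac23)(\nu+\frac3{4\log Q})<\frac32m^2$.
\item $\kappa(N/Z)\le1$ and $|N|<2^{-3/4}Q^{3m^2/4}$.
\item $\kappa(N/Z)\le b$, where $2\le b\le h$, and $(b+1)h<B$.
\item $\kappa(N/Z)\le3$, $\mu(N/Z)\le2$, $d(N/N'Z)\le2$, $B>15$ and
$|N|<2^{-3/4}Q^{m^2/2}$.
\item $N$ satisfies (C) and $|N|<Q^{3m^2/4}$.
\end{enumerate}
Indeed, the types are $(a,0)$, $(1,1)$, $(1,b)$, $(1,3)$ and $(1,0)$. The
corresponding bounds for $d(N)$ are $a$, $2$, $b+1$, $3$ and $2$, by
Corollary~\ref{cor:crown}(i). For $h\ge4$ we have $\Psi(1,b,h)\le(b+1)h$ when
$b\ge2$, and $\Psi(1,0,h)\le2h$.

\paragraph{One tensor factor.}
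Let $u=1$ and $X=X_1\cong N/Z$. Then $|N|\le(Q-1)|X|$ and
$\delta(N)\le\delta(\hat X)$. If $X=1$, use (T5).

In case (III), alternative (1) of Lemma~\ref{lem:as} is excluded by hypothesis.
Alternative (2) passes (T1) with $a=2$ and $\nu=(m^2+1)/2$. Alternatives (3), (4)
and (5) pass (T2), (T5) and (T4) respectively. Alternative (6) passes (T3) with
$b=2$ if $m\le9$, and (T1) with $a=4$ and $\nu=3m+1$ if $m\ge10$.

In cases (I) and (II) we may take $a=\lfloor2\log m\rfloor+1$ in (T1). For
$m\ge11$ (note that $m\ne12$), the test holds with $\nu=2m$ by ($\gamma$). It holds
in case (I) for $m=5,7,9$ with $\nu=5,6,13$ respectively, since then
$Q\ge11,8,4$. It holds in case (II) for $m=8$ with $\nu=11.3$, since $Q\ge4$.

In case (II) with $m=4$ or $9$, the group $X/S^2$ embeds in $C_2\wr C_2$ or
$C_3\wr C_2$. For $m=9$, use (T3) with $b=3$ and $|N|\le Q^{18}$. For $m=4$ we have
$X/S^2\le D_8$, $|N|<2Q^7$ and $Q\ge4$, so (T4) holds. There remains case (I) with
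$m=8,4,3,2$.

\smallskip\noindent\emph{$m=8$.} If $Q\ge5$, take $h=26.5+\log(Q-1)$. Then
$\Psi(7,0,h)<96\log Q$; for $Q=5$ the two sides are about $219.4$ and $222.9$. If
$Q=3$ and $|R|\le5760$, take $h=19.5$, so that $\Psi(7,0,h)<152<B$. Otherwise $R$
has index less than $7$ in $\GO^+(6,2)\cong\Sym(8)$, or less than $9$ in
$\GO^-(6,2)\cong\PSU(4,2).2$. So $R$ contains the socle of that group, and (T2)
holds.

\smallskip\noindent\emph{$m=4$.} If $R=1$, use (T3) with $b=4$. Otherwise
$R\le\Sym(6)$ and $O_2(R)=1$. So $R$ is $\Alt(j)$ or $\Sym(j)$ with $j\in\{5,6\}$,
or it is an extension of a group of order $3$, $5$ or $9$ by a subgroup of $D_8$.
The chief factors of $X$ inside $2^4$ have order $4$ or $16$, and those of $R$ do
not. Hence $\kappa(X)\le3$, $\mu(X)\le2$ and $d(X/X')\le2$. Now (T4) holds, because
$|N|\le3840<2^{-3/4}3^8$ for $Q=3$, and $|N|\le11520(Q-1)$ for $Q\ge5$.

\smallskip\noindent\emph{$m=3$.} Here $Q\ge4$. If $R=\SL(2,3)$, then the chief
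factors of $X$ have orders $9,2,4,3$, and (T2) holds. Otherwise $R\le Q_8$ and
$|N|\le72(Q-1)$, so (T4) holds.

\smallskip\noindent\emph{$m=2$.} Suppose that $X=2^2$. If $Q\ge5$, use (T3) with
$b=2$. If $Q=3$, then $N$ is nonabelian of order $8$. It has type $(1,1)$ by (A),
and $\Psi(1,1,4)=9.5<B$.

Otherwise $X$ is $\Alt(4)$ or $\Sym(4)$, and (T2) holds if $Q\ge7$. If $Q\le5$,
then $N\cap\SL(2,Q)\cong\SL(2,3)$, and $N/Q_8$ has cyclic Sylow subgroups. Every
non-scalar $L\unlhd N$ has $[L,N]\ge Q_8$, so (C) holds. Thus (T5) applies unless
$N=\GL(2,3)$, and in that case $\Psi(1,0,\log48)<9.503<6\log3$.

\paragraph{Several tensor factors.}
Let $u\ge2$, and put $f=f_u$, $g=m/f$ and $\eta=\log_Q|X_u|$. Given $L\unlhd N$,
consider its successive kernels on $\cA_1,\dots,\cA_{u-1}$. The factors are normal
subgroups of $X_1,\dots,X_{u-1}$, and the last kernel is normal in $\hat X_u$. So
\[ \delta(N)\le\delta(\hat X_u)+2\log g,\qquad
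\log_Q|N|\le1+\eta+\sum_{i<u}(f_i^2-1). \]

If $g=2$ and $f\ge4$, then (T1) follows from
\[ \big(\delta(\hat X_u)+\tfrac83\big)\big(\eta+\tfrac{19}4\big)<6f^2. \]
Insert the bounds ($\alpha$), ($\beta$) or ($\gamma$). In each case the left side
divided by $f^2$ decreases with $f$. At $f=4$ the left side is at most $92.2$,
$85$ and $90.1$ respectively, and the right side is $96$.

If $g\ge3$ and $f\ge3$, then $\sum_{i<u}f_i^2\le fg$, and (T1) follows from
\[ \big(\delta(\hat X_u)+2\log g+\tfrac23\big)\big(\eta+fg+\tfrac34\big)
<\tfrac32f^2g^2. \]
With ($\alpha$), ($\beta$) or ($\gamma$) inserted, the left side divided by
$f^2g^2$ decreases in both variables. At $f=g=3$ the left side is at most $104$,
$112$ and $119$, and the right side is $121.5$. If $f=2$ and $u\ge3$, then (T1)
holds with $a=2u+1$ and $\nu=3u+1$.

This leaves $(f_1,f_2)=(2,2)$ and $(2,3)$, for which we use (T3), with
$h=\nu\log Q$, and the bound $\kappa(N/Z)\le\kappa(X_1)+\kappa(X_2)$. A factor of
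degree $2$ has $\kappa\le1$ unless it is $2^2$, when $\kappa=2$ and $Q\ge3$. A
factor of degree $3$ has $\kappa\le1$ unless it is in case (I), when $\kappa\le3$,
its order is at most $216$, and $Q\ge4$.

So for $m=4$ we may take $(b,\nu)$ to be $(2,7)$, $(3,5.3)$ or $(4,3.6)$, and
$(b+1)\nu<24$. For $m=6$ we may take $(3,12)$ or $(5,7.9)$, and $(b+1)\nu<54$.
\end{proof}

\begin{corollary}\label{cor:primitive}
Part 1 of Theorem~\ref{thm:main} holds for primitive groups.
\end{corollary}
\begin{proof}
Let $H\le\GL(s,q)$ be primitive, with $s\ge2$ and $H\not\ge\SL(s,q)$. The required
bound is $\frac32s^2\log q=eB$, where $B=\frac32m^2\log Q$. If $e=1$, apply
Proposition~\ref{prop:primitive} with $N=H$. So let $e\ge2$.

If $m=1$, then $d(H)\le2$ and $|H|<eQ$, and $2\log(eQ)\le eB$ because
$\log Q\ge e$. If $m\ge2$ and $H_0\ge\SL(m,Q)$, then $d(H)\le2$ by
Corollary~\ref{cor:crown}(ii), and $2(m^2\log Q+\log e)<eB$. Otherwise apply the
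proposition to $H_0$, and put $d=\max\{2,d(H_0)\}$. Then
\[ d(H)\log|H|\le(d+1)(h+\log e)\le\tfrac32\big(1+\tfrac14\log e\big)dh<eB.
\qedhere \]
\end{proof}

\section{The general case}\label{sec:general}

Let $H$ be any group and let $T\le\Sym(t)$ be transitive. As in \cite{HT}, we call
$G\le H\wr T$ \emph{large} if it maps onto $T$ and the stabiliser of a coordinate
induces $H$ in that coordinate. Let $G$ be large, and let $K\le H^t$ be normal in
$G$. The coordinate projections $\pi_i(K)$ are all equal to one normal subgroup $N$
of $H$.

Fix $\sigma\in T$, with $c$ cycles (fixed points included). Number the coordinates
so that each cycle has the form $(i,i+1,\dots,j)$. For $M\le K$ put
\[ L_i(M)=\{\pi_i(x):x\in M,\ \pi_j(x)=1\text{ for all }j>i\}. \]
Then $|M|=\prod_i|L_i(M)|$. If $M\unlhd K$, then $L_i(M)\unlhd N$.

Choose $G_0\le G$ with $G_0K=G$ and $d(G_0)=d(G/K)$, and choose $g\in G_0$ mapping
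to $\sigma$. After conjugating by an element of $H^t$, we may assume that the
components of $g$ are trivial except at the last point of each cycle.

Put $L_i^-(M)=1$ if $i$ is the first point of a cycle, and $L_i^-(M)=L_{i-1}(M)$
otherwise. If $g$ normalises $M$, then conjugation by $g$ shows that
$L_i^-(M)\le L_i(M)$. So each cycle of $\sigma$ carries an ascending chain of
subgroups. We abbreviate $L_i(K)$ and $L_i^-(K)$ to $L_i$ and $L_i^-$.

\begin{lemma}\label{lem:chain}
Let $Y\le M\le K$, where $g$ normalises $Y$ and $M$. If
$L_i(M)=\langle L_i(Y),L_i^-(M)\rangle$ for all $i$, then $Y=M$. Consequently
\begin{equation}\label{eq:gen}
d(G)\le d(G/K)+\sum_id(L_i/L_i^-),
\end{equation}
and for normal subgroups $M_0\le M\le K$ of $G$ we have
\begin{equation}\label{eq:normal}
d_G(M/M_0)\le\sum_id_N\big(L_i(M)/L_i^-(M)L_i(M_0)\big).
\end{equation}
\end{lemma}
\begin{proof}
Induction on $i$ gives $L_i(Y)=L_i(M)$, so $|Y|=|M|$.

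For \eqref{eq:gen}, lift generators of each $L_i/L_i^-$ to elements of $K$ that are
trivial beyond the $i$th coordinate. Let $G_1$ be generated by these and $G_0$, and
take $Y=G_1\cap K$. For \eqref{eq:normal}, lift normal generators to $M$ in the same
way, and let $Y$ be the normal closure in $G$ of these elements and $M_0$.
\end{proof}

Call $i$ a \emph{jump} if $L_i\ne L_i^-$, and let $j(C)$ be the number of jumps in
the cycle $C$. Put
\[ J=\max\Big\{c,\ \sum_Cj(C)\Big\},\qquad\Delta=\sum_C\binom{j(C)}2. \]
If $i$ is followed by $r$ further jumps in its cycle, then $|L_i|\le2^{-r}|N|$.
Therefore
\begin{equation}\label{eq:order}
\log|K|\le t\log|N|-\Delta.
\end{equation}
Clearly $c\le J\le t$ and $J\le c\max\{1,\log|N|\}$. The inequalities
$\binom j2\ge j-1$ and $\binom j2\ge2j-3$, together with convexity, give
\begin{equation}\label{eq:delta}
\Delta\ge J-c,\qquad\Delta\ge2J-3c,\qquad\Delta\ge\frac{J^2}{2c}-\frac J2.
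\end{equation}

\begin{lemma}\label{lem:type}
Let $t\ge2$. If $N$ has type $(a,b)$, then
\[ d(G)\le d(G/K)+aJ+bc. \]
If $N$ is insoluble and satisfies {\upshape(C)}, then
$d(G)\le d(G/K)+\max\{1,d_G(K/K')\}$ and $d_G(K/K')\le J$.
\end{lemma}
\begin{proof}
In case (A) we have $d(L_i/L_i^-)\le a+\log|L_iN_1:L_i^-N_1|$ at each jump, so
\eqref{eq:gen} gives the result.

Now assume (B) or (C). We have $d(G/K')\le d(G/K)+d_G(K/K')$, and $d_G(K/K')$ is the
maximum of $d_G(K/K'K^p)$ over primes $p$. By \eqref{eq:normal}, the latter is at
most the sum of the $p$-ranks of the groups $L_i/L_i^-[L_i,N]$.

In case (C) this sum is at most $J$. In case (B), the rank at a jump exceeds by at
most $1$ the number of chief factors of order $p$ between $L_i^-Z$ and $L_iZ$, so
the sum is at most $J+bc$. Since $d(G/K)\ge1$, we are done if
$d(G)\le\max\{2,d(G/K')\}$.

Otherwise take $M/M_0$ and $k$ from Lemma~\ref{lem:crown}. Every chief factor of $K$
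is $K$-isomorphic to a chief factor of some $\pi_i(K)$, and after conjugating in $G$
we may take $i=1$.

Suppose that $M/M_0$ is nonabelian. Each of its $k$ factors then yields a nonabelian
chief factor of $\pi_1(K)=N$. These have equal orders and distinct centralisers, so
$k\le\mu(N)$. Hence $d(G)\le d(G/K)+\mu(N)$, which suffices.

Suppose that $M/M_0$ is abelian. Each $L_i(M)/L_i(M_0)$ is a $K$-section of $M/M_0$,
so its chief factors are non-central and of one fixed order. The chain on any one
cycle involves at most $\mu(N)$ such factors, so $d_G(M/M_0)\le\mu(N)c$ by
\eqref{eq:normal}. In case (B) we get $d(G)\le2+bc\le d(G/K)+J+bc$. In case (C) the
group $N$ has a non-central abelian chief factor, so it is soluble, and
$d(G)\le1+c\le d(G/K)+J$.
\end{proof}

Let $c(T)$ be the least number of cycles of an element of $T$. For the rest of this
section, $\sigma$ is chosen with $c=c(T)$. The following proposition is proved in
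Section~\ref{sec:constants}.

\begin{proposition}\label{prop:constants}
Let $t\ge2$, and suppose that $\log|G|\le\log|T|+th-\Delta$.
\begin{enumerate}[\upshape(i)]
\item Suppose that $h\ge4$ and $d(G)\le d(T)+aJ+bc$, where $a\ge1$, and $b=0$ or
$1\le b\le h$. Then $d(G)\log|G|\le\Psi(a,b,h)\,t^2$.
\item Suppose that $h\ge\max\{1,\log|N|\}$ and $d(G)\le d(T)+W$, where $W\le J$, and
$W\le2t/3$ unless $T$ is a $2$-group. Then
$d(G)\log|G|<\frac32t^2\log(2^h+1)$.
\item If $h=\log6$ and $d(G)\le d(T)+2c$, then $d(G)\log|G|<6t^2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 1]
By Corollary~\ref{cor:primitive} we may assume that $G$ is imprimitive. Choosing
minimal blocks, we view $G$ as a large subgroup of $H\wr T$, where $H\le\GL(s,q)$ is
primitive, $t\ge2$ and $n=st$. Use the notation \eqref{eq:field}, and put
$K=G\cap H_0^t$, $\ell=\log e$ and $B=\frac32m^2\log Q$. We must show that
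$d(G)\log|G|<eBt^2$.

Apply \eqref{eq:gen} to $G/K\le(H/H_0)\wr T$. Since $H/H_0$ is cyclic, we get
$d(G/K)\le d(T)+\ell c$. By \eqref{eq:order},
\[ \log|G|\le\log|T|+t(\log|N|+\ell)-\Delta. \]
So if $N$ has type $(a,b)$, $h\ge\max\{b,\log|N|\}$ and $h+\ell\ge4$, then
Lemma~\ref{lem:type} and Proposition~\ref{prop:constants}(i) give
\begin{equation}\label{eq:psi}
d(G)\log|G|\le\Psi(a,b+\ell,h+\ell)\,t^2.
\end{equation}
If $e\ge2$ and $h\ge4$, then
\begin{equation}\label{eq:semi}
\Psi(a,b+\ell,h+\ell)\le\Big(1+\frac\ell3\Big)\Big(1+\frac{\ell+3/4}4\Big)
\Big(a+\frac{b+1}2\Big)h<e\Big(a+\frac{b+1}2\Big)h.
\end{equation}
The last expression is at most $e\Psi(a,b,h)$. So, whatever the value of $e$, the
theorem follows when Proposition~\ref{prop:primitive} applies to $N$. We may
therefore assume that $m=1$, or that $\SL(m,Q)$ is quasisimple and lies in $N$. In
both cases $N$ satisfies (C).

Suppose that $e\ge2$. If $m^2\log Q\ge4$, use \eqref{eq:psi} and \eqref{eq:semi} with
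$(a,b,h)=(1,0,m^2\log Q)$. Otherwise $m=1$ and $Q\in\{4,8,9\}$. For $Q=8$ and $Q=9$,
take $h=3$ in \eqref{eq:psi}, and note that
\[ \Psi(1,\log3,3+\log3)<12.3<13.5,\qquad\Psi(1,1,4)=9.5<6\log3. \]
For $Q=4$ we have $|N|\le3$, so $J=c$, and Proposition~\ref{prop:constants}(iii)
applies.

Now let $e=1$. If $s=1$, then $q\ge3$ because $G$ is irreducible, and $K$ is a
submodule of the permutation module $(\F_q^\times)^t$. Put $W=d_G(K)$, so that
$d(G)\le d(T)+W$. Then $W\le J$ by \eqref{eq:normal}, and Lemma~\ref{lem:module}
below shows that $W\le2t/3$ unless $T$ is a $2$-group. Apply
Proposition~\ref{prop:constants}(ii) with $h=\log(q-1)$.

Finally, let $N\ge E=\SL(s,q)$, with $S=\PSL(s,q)$ simple. If $K\ge E^t$, then
$K'=E^t$, and taking determinants embeds $K/K'$ in $(\F_q^\times)^t$. By
Lemmas~\ref{lem:type} and \ref{lem:module}, we can apply
Proposition~\ref{prop:constants}(ii) with $W=\max\{1,d_G(K/K')\}$ and
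$h=\log|\GL(s,q)|$. This suffices, since $2^h+1\le q^{s^2}$.

Suppose then that $K\not\ge E^t$. The image of $K'$ in $S^t$ is a product of diagonal
subgroups whose supports are permuted transitively by $G$. These supports are not
singletons, so $L_i\ge E$ for at most $t/2$ values of $i$.

For $L\unlhd N$ put $\|L\|=\log|L|$ if $L$ is scalar, and
$\|L\|=\log|L|-\log(|S|/2)$ if $L\ge E$. This increases by at least $1$ at each jump,
so the proof of \eqref{eq:order} gives $\sum_i\|L_i\|\le t\|N\|-\Delta$. Hence
\[ \log|K|\le th-\Delta,\qquad\text{where }h=s^2\log q-\tfrac12\log(|S|/2)\ge4. \]
Since $|S|\ge60$ and $|S|/2\ge q^{s(s-1)/2}>q^{s^2/5}$, we have
$\Psi(1,0,h)<\frac32s^2\log q$. Now Lemma~\ref{lem:type} and
Proposition~\ref{prop:constants}(i) complete the proof.
\end{proof}

\section{Cycles and orders in transitive permutation groups}\label{sec:cycles}

For $k\ge2$ let $\beta_k=\log(k!)/(k-1)$. This increases with $k$, and
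$\beta_k\le\log\frac{k+2}2$ by the inequality of the means. The same constants occur
in Mar\'oti's bound for the order of a permutation group with restricted alternating
composition factors \cite{Maroti}. The theorem below shows that the number of cycles
of a suitable element can be added to $\log|T|$ at little cost.

\begin{theorem}\label{thm:perm}
Let $T$ be transitive of degree $t\ge2$, and put $\Phi(T)=\log|T|+c(T)$. Then
$c(T)\le t/2$. If $T$ is a $2$-group, then $\Phi(T)\le t$. In general, either
$\Phi(T)\le1.64\,t$, or there is an integer $k\ge5$ such that
\[ \Phi(T)\le\beta_kt,\qquad c(T)\le2t/k,\qquad d(T)\le2t/k. \]
\end{theorem}

We use two further known results. A subgroup of $\Sym(r)$ has composition length at
most $4(r-1)/3$ \cite[Theorem 1.2]{GPRV}. A primitive group of degree $v$ not
containing $\Alt(v)$ has order at most $2^{v-1}$, apart from $24$ listed exceptions
\cite[Corollary 1.4]{Maroti}. Those exceptions whose order exceeds $2^{1.14(v-1)}$
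are
\begin{equation}\label{eq:list}
\begin{gathered}
\PSL(2,5),\ \PGL(2,5),\ \PSL(3,2),\ \PGL(2,7),\ \AGL(3,2),\ \PGammaL(2,8),\\
\PGammaL(2,9),\ M_{11},\ M_{11},\ M_{12},\ \AGL(4,2),\ M_{24},
\end{gathered}
\end{equation}
of degrees $6,6,7,8,8,9,10,11,12,12,16,24$. Each of these groups $P$ contains a
$v$-cycle or a $(v-1)$-cycle, and satisfies $\log|P|+1\le1.64(v-1)$. The only proper
subnormal subgroup of any of them with order above $2^{1.14(v-1)}$ is
$\PSL(2,5)<\PGL(2,5)$, and its nontrivial coset contains a $6$-cycle.

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
The first claim holds because $T$ contains a fixed-point-free element.

Take minimal blocks, of size $v$, so that $T$ is a large subgroup of $P\wr U$. Here
$P$ is primitive of degree $v$, and $U$ is transitive of degree $u=t/v\ge1$. Let $K$
be the kernel of the action on blocks, and let $N\unlhd P$ be its projection. Put
$\gamma=1$ if $v=2$, $\gamma=\beta_v$ if $v\ge5$ and $N\ge\Alt(v)$, and $\gamma=1.64$
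otherwise. We claim that
\begin{equation}\label{eq:step}
\Phi(T)\le\Phi(U)+\gamma(t-u),
\end{equation}
where $\Phi(U)=1$ if $u=1$.

Suppose first that $v\ge5$ and $\log|N|\le1.14(v-1)$. If $u\ge2$, then
$c(T)\le vc(U)\le c(U)+(v-1)u/2$. The outer inequality also holds for $u=1$, since
$c(T)\le v/2$. Adding $\log|K|\le1.14(v-1)u$ gives \eqref{eq:step}.

In the other cases we show that, for every $L\unlhd N$, each coset of $L$ in $P$
contains an element with $c'$ cycles, where
\begin{equation}\label{eq:coset}
\log|L|+c'\le1+\gamma(v-1).
\end{equation}
This is clear if $L=1$, or if $v=4$ and $|L|=2$. If $L\ge\Alt(v)$, then we can take
$c'=1$ for $L=\Sym(v)$ and $c'\le2$ for $L=\Alt(v)$; and $\gamma\ge\beta_v$.

Otherwise $L=2^2$ with $v=4$, or $N$ is in \eqref{eq:list}. In both cases $L$ is
transitive. If $\log|L|>1.14(v-1)$, then \eqref{eq:coset} holds with $c'\le2$ by the
remarks after \eqref{eq:list}. If not, we use the fact that the average number of
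fixed points on a coset of a transitive group is $1$. So we can take $c'\le(v+1)/2$,
and \eqref{eq:coset} holds again. The case $L=N$ shows that $\log|N|\le\gamma(v-1)$.

Choose $\sigma\in U$ with $c(U)$ cycles and a lift $g\in T$, and use the notation of
Section~\ref{sec:general}. Treat the cycles of $\sigma$ from last to first. Suppose
that a cycle has length $l$ and first point $i$. The cycles of $g$ above it
correspond to the cycles of the product $g_ig_{i+1}\cdots g_{i+l-1}\in P$ of the
components of $g$.

Multiplying $g$ on the left by elements of $K$ that are trivial beyond coordinate
$i$, we can move this product anywhere in its coset of $L_i$, without affecting the
later cycles. This cycle contributes at most $|L_i||N|^{l-1}$ to $|K|$. So by
\eqref{eq:coset} we can make its contribution to $\log|K|$, plus the number of cycles
of $g$ above it, at most $1+l\gamma(v-1)$. Summing over the cycles gives
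\eqref{eq:step}.

Now iterate \eqref{eq:step}. We get $\Phi(T)\le1+\gamma^*(t-1)$, where $\gamma^*$ is
the largest $\gamma$ that occurs. For a $2$-group, $\gamma^*=1$. So we may assume that
$\gamma^*=\beta_k$ with $k\ge5$, and it remains to bound $c(T)$ and $d(T)$.

Consider a step at which $v=k$ and $N\ge\Alt(k)$. Then $t=rku$, and $T$ is a large
subgroup of $R\wr\bar T$, where $R\le\Sym(r)$, $\bar T\le\Sym(k)\wr U$, and $U$ has
degree $u$. The group $D=\bar T\cap\Alt(k)^u$ is subdirect. So it is a product of
diagonal subgroups, and is minimal normal in $\bar T$. Since
$\bar T/D\le C_2\wr U\le\Sym(2u)$, Lemma~\ref{lem:known}(i) and (ii) give
$d(\bar T)\le u+1\le2u$.

Automorphisms of $\Alt(k)$ preserve the set of $k$-cycles for odd $k$, and the set of
$(k-1)$-cycles for even $k$, including $k=6$. So some $\sigma\in D$ has $u$ cycles of
length at least $k-1$, together with $u$ fixed points if $k$ is even. A lift of
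$\sigma$ has at most $2ur$ cycles, so $c(T)\le2t/k$.

Apply the construction of Section~\ref{sec:general} to $T\le R\wr\bar T$, with this
$\sigma$ and with $K=T\cap R^{ku}$. If $k$ is even, number a fixed point last, so that
$L_{ku}=N$. To $G_0$ we adjoin elements of $K$ that lift
\begin{itemize}
\item normal generators of $L_i/L_i^-$, for each $i$ in a long cycle;
\item generators of $L_i$ for each fixed point $i$, if $k$ is even;
\item generators of $N$ in the last coordinate, if $k$ is odd.
\end{itemize}
Let $Y$ be the intersection of the resulting group with $K$. It projects onto $N$ in
the last coordinate, and is normalised by $G_0$, so it projects onto $N$ in every
coordinate. Hence $L_i(Y)\unlhd N$ for all $i$, and $Y=K$ by Lemma~\ref{lem:chain}.

Let $a_r$ and $d_r$ be the largest composition length and the largest minimal number
of generators among subgroups of $\Sym(r)$. We have adjoined at most $u(a_r+d_r)$
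elements. Now $a_r+d_r\le2(r-1)$. This is clear for $r\le3$, and for $r\ge4$ it
follows from $a_r\le4(r-1)/3$ and $d_r\le r/2$. So $d(T)\le2u+2u(r-1)=2t/k$.
\end{proof}

The use of subgroups of coprime order in the next proof follows \cite{LMM,Tracey18}.

\begin{lemma}\label{lem:module}
Let $T$ be transitive of degree $t\ge2$, and suppose that $T$ is not a $2$-group. Let
$C$ be a cyclic group and $M$ a submodule of the permutation module $C^t$. Then
$d_T(M)\le2t/3$.
\end{lemma}
\begin{proof}
We may assume that $C$ is a $p$-group. Suppose that $S\le T$ has order prime to $p$.
Then $M/pM$ and $\{x\in M:px=0\}\le\F_p^t$ are semisimple $S$-modules with the same
composition factors. So $M/pM$ is a quotient of $\F_p^t$ as an $S$-module, and
$d_T(M)$ is at most the number of orbits of $S$.

If a prime $r\ne p$ divides $t$, then a Sylow $r$-subgroup has at most $t/2$ orbits.
So assume that $t$ is a power of $p$. If $p=2$, let $S$ be a nontrivial Sylow subgroup
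of odd order. By a theorem of Praeger \cite{Praeger73,Praeger84}, $S$ fixes fewer than
$t/2$ points, so it has at most $t/2+t/6$ orbits.

If $p$ is odd, then a Sylow $p$-subgroup is transitive, and its centre contains a
semiregular element $\sigma$ of order $p$. Let $\Lambda$ be the preimage of $M$ in
$\Z_p^t$. The fixed sublattice of $\sigma$ has rank $t/p$ over $\Z_p$. The quotient of
$\Lambda$ by it is free of rank $t/p$ over the discrete valuation ring
$\Z_p[\zeta_p]$. So $d_T(M)\le2t/p$.
\end{proof}

\section{Estimating the constants}\label{sec:constants}

\subsection{The proof of Proposition~\ref{prop:constants}}

Let $x,y,z,\tau,\lambda$ be the results of dividing $c,\Delta,J,d(T),\log|T|$
respectively by $t$. Then $x\le\frac12$ and $z\le1$. Also $\tau\le\frac12$ unless
$T=\Sym(3)$ with $t=3$, in which case $x=\frac13$, $\tau=\frac23$ and $\lambda<0.862$.
We have $\log|G|\le t(h+\lambda-y)$, and by \eqref{eq:delta},
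\[ y\ge z-x,\qquad y\ge2z-3x,\qquad y\ge\frac{z^2}{2x}-\frac z2. \]

Call $T$ \emph{small} if $\lambda+x\le1.64$. Otherwise Theorem~\ref{thm:perm} gives
$k\ge5$ with $\lambda+x\le\beta_k$ and $x,\tau\le2/k$. The numbers
$\beta_5,\dots,\beta_9$ are less than
\[ 1.727,\quad1.899,\quad2.050,\quad2.186,\quad2.309. \]
In general $\beta_k\le\log\frac{k+2}2$, and $\frac1k\log\frac{k+2}2$ decreases for
$k\ge5$.

\paragraph{(i)}
We must bound $\Pi=(az+bx+\tau)(h+\lambda-y)$.

Let $T$ be small. Unless $T=\Sym(3)$ and $b=0$, we have $bx+\tau\le(b+1)/2$, so
\[ \Pi\le\Big(az+\frac{b+1}2\Big)(h+1.64-z). \]
In the excluded case, $y\ge2z-1$ gives $\Pi\le(az+\frac23)(h+2-2z)$. As
$h\ge\max\{4,b\}$, both expressions increase with $z$ on $[0,1]$. Their values at
$z=1$ are at most $\Psi(a,b,h)$.

Now suppose that $T$ is not small. Since $h\ge4$,
\[ (bx+\tau)(h+\lambda)\le\tfrac25(b+1)(h+\log3.5)\le\frac{b+1}2\Big(h+\frac34\Big). \]
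So it is enough to prove that $z(h+\lambda-y)\le h+\frac34$. For $k\le8$ we have
\[ \lambda-y\le\beta_k+4/k-2z\le2.75-2z, \]
and $z(h+2.75-2z)$ increases on $[0,1]$ to the value $h+\frac34$.

For $k\ge9$ we use $y\ge kz^2/4-\frac12$. With $C=4.5+\log\frac{k+2}2$, this gives
\[ z(h+\lambda-y)\le h-4+z\Big(C-\frac{kz^2}4\Big)\le h-4+\sqrt{\frac{16C^3}{27k}}. \]
The square root decreases with $k$, and is less than $4.72$ at $k=9$. This proves (i).

\paragraph{(ii)}
Put $w=W/t\le z$ and $\Pi=(w+\tau)(h+\lambda-y)$. Then
\[ \Pi\le(w+\tau)(h+\lambda+x-w). \]
For $0<\theta<1$, the weighted inequality of the means gives
\[ \log(2^h+1)\ge\theta h-\theta\log\theta-(1-\theta)\log(1-\theta). \]
Taking $\theta=\frac23,\frac79,\frac89,\frac{12}{13}$, we see that
$\frac32\log(2^h+1)$ exceeds each of
\begin{equation}\label{eq:lines}
h+1.37,\qquad\tfrac76h+1.14,\qquad\tfrac43h+0.75,\qquad\tfrac{18}{13}h+0.58.
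\end{equation}

If $T$ is a $2$-group, then $\lambda+x\le1$, so $\Pi\le(w+\frac12)(h+1-w)$ with
$w\le1$. This is at most $\frac32h$ if $h\ge\frac32$, and at most
$\frac94<\frac32\log3$ if $1\le h<\frac32$.

Otherwise $w\le\frac23$. Unless $k\ge10$, we insert our bounds for $\tau$ and
$\lambda+x$, and the resulting expression is largest at $w=\frac23$. This gives
\[
\begin{array}{ll}
T\text{ small, }T\ne\Sym(3):&\Pi\le\frac76(h+1.64-\frac23)<\frac76h+1.14;\\[3pt]
T=\Sym(3):&\Pi\le\frac43(h+1.2-\frac23)<\frac43h+0.75;\\[3pt]
k=5:&\Pi\le\frac{16}{15}(h+\beta_5-\frac23)<\frac76h+1.14;\\[3pt]
6\le k\le9:&\Pi\le(\frac23+\frac2k)(h+\beta_k-\frac23)<h+1.35.
\end{array}
\]
For $k\ge10$ we also use $w\le z\le hx\le2h/k$ and $2\beta_k/k<0.517$. Then
\[ \Pi\le wh+w\lambda+\tau h+\tau\lambda\le\big(\tfrac23+0.517+0.2\big)h+0.517
<\tfrac{18}{13}h+0.58. \]
Comparison with \eqref{eq:lines} proves (ii).

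\paragraph{(iii)}
We must bound $(2x+\tau)(\log6+\lambda)$. For $T=\Sym(3)$ it is less than $4.6$. For
other small $T$ it is at most $(2x+\frac12)(4.23-x)<5.6$. Otherwise it is at most
$\frac65(\log6+\log3.5)<5.3$. \qed

\subsection{The proofs of Parts 2 and 3 of Theorem~\ref{thm:main}}

If $\SL(n,q)\le G\le\GL(n,q)$, then $d(G)\le2$ by Corollary~\ref{cor:crown}(i), and
$d(\GL(n,q))=2$. So Part 2 holds for these groups. For the others it follows from
Part 1, provided that $|\GL(n,q)|\ge q^{3n^2/4}$. This holds for $n\ge3$ because
$|\GL(n,q)|>q^{n^2}/4$, and it is immediate for $n=2$ and $q\ge3$. The only proper
irreducible subgroup of $\GL(2,2)$ is cyclic of order $3$, and it also satisfies
Part 2.

For Part 3, let $n=2s$ and $q\equiv1\pmod4$, and let
\[ G=\{(g_1,g_2)\in\GL(s,q)^2:\det(g_1g_2)\text{ is a square}\}\rtimes C_2
\le\GL(s,q)\wr C_2. \]
This group is irreducible and imprimitive, it does not contain $\SL(n,q)$, and
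$|G|=|\GL(s,q)|^2$. Taking determinants modulo fourth powers maps $G$ onto
\[ \{(i,j)\in(\Z/4)^2:i+j\text{ is even}\}\rtimes C_2. \]
This quotient has order $16$, and all of its squares lie in $\langle(2,2)\rangle$. So
$G$ maps onto $C_2^3$, and $d(G)\ge3$. Since
$|\GL(s,q)|>(1-q^{-1}-q^{-2})q^{s^2}\ge0.76\,q^{s^2}$, we conclude that
\[ d(G)\log|G|\ge6\log|\GL(s,q)|>\tfrac32n^2\log q-3. \]
This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{Aschbacher} M. Aschbacher, On the maximal subgroups of the finite classical
groups, \emph{Invent. Math.} 76 (1984), 469--514.

\bibitem{AG} M. Aschbacher and R. Guralnick, Some applications of the first cohomology
group, \emph{J. Algebra} 90 (1984), 446--460.

\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The Maximal Subgroups
of the Low-Dimensional Finite Classical Groups}, London Math. Soc. Lecture Note Ser.
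407, Cambridge University Press, 2013.

\bibitem{BKR} R. M. Bryant, L. G. Kov\'acs and G. R. Robinson, Transitive permutation
groups and irreducible linear groups, \emph{Quart. J. Math. Oxford} 46 (1995),
385--407.

\bibitem{BW} T. C. Burness and L. Wang, On the orders of irreducible subgroups of finite
classical groups, arXiv:2611.15410 (2026).

\bibitem{CST} P. J. Cameron, R. Solomon and A. Turull, Chains of subgroups in symmetric
groups, \emph{J. Algebra} 127 (1989), 340--352.

\bibitem{DVL95} F. Dalla Volta and A. Lucchini, Generation of almost simple groups,
\emph{J. Algebra} 178 (1995), 194--223.

\bibitem{DVL98} F. Dalla Volta and A. Lucchini, Finite groups that need more generators
than any proper quotient, \emph{J. Austral. Math. Soc. Ser. A} 64 (1998), 82--91.

\bibitem{GPRV} S. P. Glasby, C. E. Praeger, K. Rosa and G. Verret, Bounding the
composition length of primitive permutation groups and completely reducible linear
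groups, \emph{J. London Math. Soc.} 98 (2018), 557--572.

\bibitem{HRD} D. F. Holt and C. M. Roney-Dougal, Minimal and random generation of
permutation and matrix groups, \emph{J. Algebra} 387 (2013), 195--214.

\bibitem{HT} D. Holt and G. Tracey, Comparing the order and the minimal number of
generators of a finite irreducible linear group, arXiv preprint, November 2021.

\bibitem{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite
Classical Groups}, London Math. Soc. Lecture Note Ser. 129, Cambridge University
Press, 1990.

\bibitem{Liebeck} M. W. Liebeck, On the orders of maximal subgroups of the finite
classical groups, \emph{Proc. London Math. Soc.} 50 (1985), 426--446.

\bibitem{Luc95} A. Lucchini, Generators and minimal normal subgroups, \emph{Arch. Math.}
64 (1995), 273--276.

\bibitem{LMM} A. Lucchini, F. Menegazzo and M. Morigi, Asymptotic results for transitive
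permutation groups, \emph{Bull. London Math. Soc.} 32 (2000), 191--195.

\bibitem{LT} A. Lucchini and D. Thakkar, The minimum generating set problem,
\emph{J. Algebra} 640 (2024), 117--128; arXiv:2306.07633.

\bibitem{Maroti} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258
(2002), 631--640.

\bibitem{Praeger73} C. E. Praeger, Sylow subgroups of transitive permutation groups,
\emph{Math. Z.} 134 (1973), 179--180.

\bibitem{Praeger84} C. E. Praeger, On transitive permutation groups with a subgroup
satisfying a certain conjugacy condition, \emph{J. Austral. Math. Soc. Ser. A} 36
(1984), 69--86.

\bibitem{Tracey18} G. M. Tracey, Minimal generation of transitive permutation groups,
\emph{J. Algebra} 509 (2018), 40--100.

\end{thebibliography}

\end{document}
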